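\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normd}[1]{\|#1\|_{\mat{D}}}
\newcommand{\sstar}{\Sigma^\star}
\newcommand{\ltwo}{\ell^2}
\newcommand{\ltworat}{\ell^2_{\mathcal{R}}}
\newcommand{\A}{\mat{A}}
\newcommand{\hA}{\hat{\mat{A}}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\vb}{\boldsymbol{\beta}}
\newcommand{\hva}{\hat{\boldsymbol{\alpha}}}
\newcommand{\hvb}{\hat{\boldsymbol{\beta}}}
\newcommand{\vd}{\boldsymbol{\delta}}
\newcommand{\vv}{\mat{v}}
\newcommand{\vw}{\mat{w}}
\newcommand{\mD}{\mat{D}}
\newcommand{\mG}{\mat{G}}
\newcommand{\mH}{\mat{H}}
\newcommand{\mI}{\mat{I}}
\newcommand{\mP}{\mat{P}}
\newcommand{\mQ}{\mat{Q}}
\newcommand{\mS}{\mat{S}}
\newcommand{\mU}{\mat{U}}
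\newcommand{\mV}{\mat{V}}
\newcommand{\mW}{\mat{W}}
\newcommand{\mPi}{\mat{\Pi}}
\newcommand{\mGamma}{\mat{\Gamma}}
\newcommand{\wa}{\langle \va, \vb, \{\A_a\} \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Singular Value Automata and a Short Proof of the Truncation Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balle, Panangaden and Precup proved that truncating the singular value automaton of a square-summable rational function causes a squared $\ltwo$ error no larger than the sum of the squares of the discarded Hankel singular values. We give (i) a proof of this theorem that consists of one inequality and one telescoping sum, (ii) proofs by the same method of their norm bound and their exact error formula, and (iii) a short argument for the existence of the automaton. Only elementary linear algebra is used.
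\end{abstract}

\section{Introduction}

A weighted automaton can often be replaced by a much smaller one if some error in the computed function is acceptable. \citet{bpp19} do this by putting the automaton in a canonical form, the \emph{singular value automaton} (SVA), and deleting its last states. Their main theorem says that if $f$ has Hankel singular values $\sigma_1 \geq \cdots \geq \sigma_n$ and $\hat{n}$ states are kept, then the resulting function $\hat{f}$ satisfies
\[
\norm{f - \hat{f}}_2^2 \leq \sigma_{\hat{n}+1}^2 + \cdots + \sigma_n^2 \enspace.
\]
This paper revisits the proof. It contributes the following:
\begin{itemize}
\item A proof of the bound in a few lines, with the same hypotheses and the same constant (Section~\ref{sec:error}).
\item Derivations along the same lines of the inequality $\norm{\hat{f}}_2 \leq \norm{f}_2$ and of the exact value of the error (Sections~\ref{sec:norm} and~\ref{sec:exact}).
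\item A direct argument that the SVA exists, so that no result of the original paper has to be assumed (Section~\ref{sec:sva}).
\end{itemize}

The original proof pads the truncation to $n$ states and shows, by two separate convergence arguments, that both Gramians of the padded automaton exist. It then builds a $2n$-state automaton for $f - \hat{f}$ and expands traces of its block Gramians into an exact formula, from which the bound is deduced. We instead run the SVA and its truncation on the same string and follow the difference of their state vectors. Measured in a suitable norm, this one vector gives an upper bound on the squared error at each string, and these bounds telescope. No Gramian of the truncation or of the difference is needed, and no stability property has to be established first. The use of orthogonality is modelled on the error analysis of tensor networks, as explained in Section~\ref{sec:related}.

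Section~\ref{sec:background} fixes notation. Section~\ref{sec:sva} defines the SVA, and Section~\ref{sec:equations} extracts from the definition the two equations we use. Section~\ref{sec:approx} states and proves the results on truncation. Earlier work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:conclusion} closes with some questions.

\section{Notation and Preliminaries}\label{sec:background}

Let $\Sigma$ be a finite alphabet, $\sstar$ the set of strings over it, and $\varepsilon$ the empty string. Sums over $a$ range over $\Sigma$, and unrestricted sums over $x$ range over $\sstar$. Every non-empty string has the form $ax$ in exactly one way, so any $\phi : \sstar \to \R$ satisfies the telescoping identity
\begin{equation}\label{eq:telescope}
\sum_{|x| \leq t} \Big( \phi(x) - \sum_a \phi(ax) \Big) = \phi(\varepsilon) - \sum_{|x| = t+1} \phi(x) \enspace.
\end{equation}

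A \emph{weighted finite automaton} (WFA) with $n$ states is a tuple $A = \wa$ with $\va, \vb \in \R^n$ and $\A_a \in \R^{n \times n}$ for $a \in \Sigma$. It computes the function $f(x) = \va^\top \A_x \vb$, where $\A_x = \A_{x_1} \cdots \A_{x_t}$ for $x = x_1 \cdots x_t$ and $\A_\varepsilon = \mI$. It is \emph{minimal} if no WFA with fewer states computes $f$. We write $\ltworat$ for the set of functions computed by some WFA that have $\norm{f}_2^2 = \sum_x f(x)^2 < \infty$.

The \emph{forward matrix} $\mP$ and the \emph{backward matrix} $\mS$ of $A$ have one row for each string $x$, equal to $\va^\top \A_x$ and $(\A_x \vb)^\top$ respectively. They factor the \emph{Hankel matrix} $\mH_f(x,y) = f(xy)$ as $\mH_f = \mP \mS^\top$. When their columns are square-summable, $\mP^\top \mP$ and $\mS^\top \mS$ are the \emph{Gramians} of $A$. For invertible $\mQ$, the \emph{conjugate} $\langle \mQ^\top \va, \mQ^{-1} \vb, \{\mQ^{-1} \A_a \mQ\} \rangle$ also computes $f$, and its forward and backward matrices are $\mP \mQ$ and $\mS \mQ^{-\top}$.

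\section{The Singular Value Automaton}\label{sec:sva}

A singular value decomposition (SVD) of $\mH_f$ is a factorization $\mH_f = \mU \mD \mV^\top$ with $\mU^\top \mU = \mV^\top \mV = \mI$ and $\mD = \diag(\sigma_1, \ldots, \sigma_n)$, where $\sigma_1 \geq \cdots \geq \sigma_n > 0$. The $\sigma_i$ are the \emph{Hankel singular values} of $f$.

\begin{definition}[\citealp{bpp15,bpp19}]
A minimal WFA computing $f$ is an \emph{SVA} for $f$ if $\mP = \mU \mD^{1/2}$ and $\mS = \mV \mD^{1/2}$ for some SVD of $\mH_f$.
\end{definition}

Equivalently, a minimal WFA is an SVA when
\begin{equation}\label{eq:balanced}
\mP^\top \mP = \mS^\top \mS = \mD
\end{equation}
for a diagonal matrix $\mD$ with positive non-increasing diagonal: take $\mU = \mP \mD^{-1/2}$ and $\mV = \mS \mD^{-1/2}$. The next result, also due to \citet{bpp19}, serves only to show that there is an SVA to truncate.

\begin{proposition}\label{prop:exists}
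Every minimal WFA computing a function $f \in \ltworat$ is conjugate to an SVA.
\end{proposition}
\begin{proof}
The vectors $\A_y \vb$ span $\R^n$, since otherwise restricting the $\A_a$ to their span would give a smaller WFA for $f$. Each $\mP \A_y \vb$ is the square-summable function $x \mapsto f(xy)$. Hence $\mS$ has rank $n$ and $\mP$ has square-summable columns. The same argument with the vectors $\A_y^\top \va$ exchanges the roles of $\mP$ and $\mS$. So $\mG_p = \mP^\top \mP$ and $\mG_s = \mS^\top \mS$ exist and are positive definite. Write $\mG_p^{1/2} \mG_s \mG_p^{1/2} = \mW \mD^2 \mW^\top$ with $\mW$ orthogonal and $\mD$ diagonal, positive and non-increasing. Then $\mQ = \mG_p^{-1/2} \mW \mD^{1/2}$ satisfies $\mQ^\top \mG_p \mQ = \mQ^{-1} \mG_s \mQ^{-\top} = \mD$, so the conjugate by $\mQ$ satisfies \eqref{eq:balanced}.
\end{proof}

\section{Fundamental Equations of SVA}\label{sec:equations}

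We measure the state vectors of an SVA in the norm
\[
\normd{\vv}^2 = \vv^\top \mD \vv = \sum_{i=1}^n \sigma_i \, \vv(i)^2 \enspace.
\]
Each of the two Gramians in \eqref{eq:balanced} supplies one equation.

\begin{lemma}
Let $\wa$ be an SVA with $n$ states. For all $\vv \in \R^n$ and $1 \leq i \leq n$,
\begin{align}
(\va^\top \vv)^2 &= \normd{\vv}^2 - \sum_a \normd{\A_a \vv}^2 \enspace, \label{eq:energy} \\
\sum_x (\A_x \vb)(i)^2 &= \sigma_i \enspace. \label{eq:column}
\end{align}
\end{lemma}
\begin{proof}
From $\mP^\top \mP = \mD$ we get $\normd{\vv}^2 = \sum_x (\va^\top \A_x \vv)^2$. The empty string contributes $(\va^\top \vv)^2$ to this sum, and the strings ending in $a$ contribute $\normd{\A_a \vv}^2$. This is \eqref{eq:energy}. Equation \eqref{eq:column} is the $i$th diagonal entry of $\mS^\top \mS = \mD$.
\end{proof}

\section{Approximate Minimization of WFA}\label{sec:approx}

\subsection{SVA Truncation}

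Given a minimal WFA with $n$ states computing $f \in \ltworat$, let $A = \wa$ be any SVA for $f$. Fix $1 \leq \hat{n} < n$ and put $\mGamma = [\mI_{\hat{n}} \; \mat{0}] \in \R^{\hat{n} \times n}$. The \emph{truncation} of $A$ is the WFA with weights
\[
\hva = \mGamma \va \enspace, \qquad \hvb = \mGamma \vb \enspace, \qquad \hA_a = \mGamma \A_a \mGamma^\top \enspace,
\]
and $\hat{f}$ denotes the function it computes. The matrix $\mPi = \mGamma^\top \mGamma$ sets the deleted coordinates to zero. Since $\mD$ is diagonal,
\begin{equation}\label{eq:pythagoras}
\normd{\vv}^2 = \normd{\mPi \vv}^2 + \normd{(\mI - \mPi) \vv}^2 \enspace.
\end{equation}

Here are the main theorem of \citet{bpp19} and its companion.

\begin{theorem}[{\citealp[Theorem~7.1]{bpp19}}]\label{thm:main}
Let $f \in \ltworat$ have Hankel singular values $\sigma_1 \geq \cdots \geq \sigma_n > 0$, and let $\hat{f}$ be computed by the truncation of an SVA for $f$ to $1 \leq \hat{n} < n$ states. Then
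\[
\norm{f - \hat{f}}_2^2 \leq \sum_{i = \hat{n}+1}^n \sigma_i^2 \enspace.
\]
\end{theorem}

\begin{theorem}[{\citealp[Theorem~7.3]{bpp19}}]\label{thm:norm}
Under the same hypotheses, $\hat{f} \in \ltworat$ and $\norm{\hat{f}}_2 \leq \norm{f}_2$.
\end{theorem}

The two proofs below are independent of each other. We begin with the norm bound because it shows the method in its plainest form.

\subsection{SVA Truncation: Bounding the Norm}\label{sec:norm}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Fix $\vv \in \R^n$ and let $\vw_x = \mGamma^\top \hA_x \mGamma \vv$, so that $\vw_\varepsilon = \mPi \vv$ and $\vw_{ax} = \mPi \A_a \vw_x$. By \eqref{eq:energy} and \eqref{eq:pythagoras} we have $(\va^\top \vw_x)^2 \leq \normd{\vw_x}^2 - \sum_a \normd{\vw_{ax}}^2$. Summing with \eqref{eq:telescope} gives
\begin{equation}\label{eq:contract}
\sum_x (\hva^\top \hA_x \mGamma \vv)^2 \leq \normd{\mPi \vv}^2 \leq \normd{\vv}^2 \enspace.
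\end{equation}
For $\vv = \vb$ the left side is $\norm{\hat{f}}_2^2$ and the right side is $\norm{\mP \vb}_2^2 = \norm{f}_2^2$.
\end{proof}

\subsection{SVA Truncation: Error Analysis}\label{sec:error}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the difference between the state vectors of the two automata,
\[
\vd_x = \A_x \vb - \mGamma^\top \hA_x \hvb \enspace.
\]
Then $\va^\top \vd_x = f(x) - \hat{f}(x)$. The second term of $\vd_x$ vanishes on the deleted coordinates, and $\mGamma^\top \hA_a = \mPi \A_a \mGamma^\top$. Therefore
\[
(\mI - \mPi) \vd_x = (\mI - \mPi) \A_x \vb \enspace, \qquad
\mPi \vd_\varepsilon = \mat{0} \enspace, \qquad
\mPi \vd_{ax} = \mPi \A_a \vd_x \enspace.
\]
Apply \eqref{eq:energy} to $\vd_x$, and then \eqref{eq:pythagoras} to $\vd_x$ and to each $\A_a \vd_x$:
\begin{align}
(f(x) - \hat{f}(x))^2
&= \normd{\vd_x}^2 - \sum_a \normd{\A_a \vd_x}^2 \notag \\
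&\leq \normd{(\mI - \mPi) \A_x \vb}^2 + \Big( \normd{\mPi \vd_x}^2 - \sum_a \normd{\mPi \vd_{ax}}^2 \Big) \enspace. \label{eq:key}
\end{align}
Sum over $|x| \leq t$. By \eqref{eq:telescope}, the terms in parentheses add up to at most $\normd{\mPi \vd_\varepsilon}^2 = 0$. Hence, by \eqref{eq:column},
\[
\sum_{|x| \leq t} (f(x) - \hat{f}(x))^2
\leq \sum_{i > \hat{n}} \sigma_i \sum_{|x| \leq t} (\A_x \vb)(i)^2
\leq \sum_{i > \hat{n}} \sigma_i^2 \enspace.
\]
Letting $t \to \infty$ proves the theorem.
\end{proof}

The proof requires no gap between $\sigma_{\hat{n}}$ and $\sigma_{\hat{n}+1}$. It does not use the order of the singular values either, so any set of states may be deleted, with the sum taken over that set.

\subsection{SVA Truncation: The Exact Error}\label{sec:exact}

In the original paper the bound is a corollary of an exact formula. That formula can be recovered by keeping the one term that \eqref{eq:key} discards.

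\begin{theorem}\label{thm:exact}
With $\vd_x$ as above,
\[
\norm{f - \hat{f}}_2^2 = \sum_{i > \hat{n}} \sigma_i^2 - \sum_x \sum_a \normd{(\mI - \mPi) \A_a \vd_x}^2 \enspace.
\]
\end{theorem}
\begin{proof}
Subtracting $\sum_a \normd{(\mI - \mPi) \A_a \vd_x}^2$ from the right side of \eqref{eq:key} makes it an equality. By \eqref{eq:telescope} and \eqref{eq:column}, it remains to show that $\sum_{|x| = t+1} \normd{\mPi \vd_x}^2 \to 0$. The WFA $\langle \vb, \va, \{\A_a^\top\} \rangle$ computes $f$ on reversed strings and also satisfies \eqref{eq:balanced}. Applying \eqref{eq:contract} to it, with $\vv$ the $i$th coordinate vector, gives $\sum_x (\hA_x \hvb)(i)^2 \leq \sigma_i$ for $i \leq \hat{n}$. Together with \eqref{eq:column} this yields $\sum_x \normd{\vd_x}^2 < \infty$, and the claim follows.
\end{proof}

To compare with \citet[Theorem~7.8]{bpp19}, let $\tilde{\mS}$ be the backward matrix of their padded automaton $\langle \mPi \va, \vb, \{\A_a \mPi\} \rangle$. Row $\varepsilon$ of $\mS - \tilde{\mS}$ is zero and row $ax$ is $(\A_a \vd_x)^\top$. The double sum is thus the squared Frobenius norm of $(\mS - \tilde{\mS})(\mI - \mPi) \mD^{1/2}$, which is the term dropped in the last step of their proof.

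The double sum can vanish, so the constant in Theorem~\ref{thm:main} cannot be lowered. Take $\Sigma = \{a,b\}$, $\lambda = \sqrt{3}/2$ and
\[
\va = \begin{bmatrix} 1 \\ 0 \end{bmatrix} \enspace, \quad
\vb = \begin{bmatrix} 0 \\ \sqrt{2} \end{bmatrix} \enspace, \quad
\A_a = \begin{bmatrix} 0 & 1/\sqrt{2} \\ 0 & 0 \end{bmatrix} \enspace, \quad
\A_b = \begin{bmatrix} \lambda & 0 \\ 0 & 0 \end{bmatrix} \enspace.
\]
Here $f(b^j a) = \lambda^j$ for $j \geq 0$, and $f$ is zero elsewhere. Both Gramians equal $\diag(4,2)$. For $\hat{n} = 1$ we have $\hvb = 0$, so $\norm{f - \hat{f}}_2^2 = \norm{f}_2^2 = 4 = \sigma_2^2$.

\section{Related Work}\label{sec:related}

The SVA and its truncation were introduced by \citet{bpp15} for absolutely summable functions. Theorems~\ref{thm:main}, \ref{thm:norm} and~\ref{thm:exact} are due to \citet{bpp19}, the last in a different form. Their argument, given in Lemmas 7.4--7.7 and Theorem 7.8 and resting on the Gramian theory of their Section~5, is the only earlier proof of Theorem~\ref{thm:main} that we know. We share with it the idea of padding the truncation with zeros, and \eqref{eq:energy} is one of its Gramian fixed-point equations read as a quadratic form. Its route to the existence of the SVA passes through a spectral radius estimate and a Jordan form, both of which Proposition~\ref{prop:exists} avoids. Later work treats tree automata \citep{rbc16,br22} and optimal spectral-norm approximation over one letter \citep{lbpr24}. We have not been able to consult the text of \citet{br22}, so our comparison does not cover that paper.

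The closest relative of our argument is found in tensor approximation. For orthogonal projections $P_1, \ldots, P_m$ one has $\norm{\psi - P_1 \cdots P_m \psi}^2 \leq \sum_j \norm{\psi - P_j \psi}^2$, by repeatedly splitting the error into orthogonal parts and dropping a projection. \citet{grasedyck10} uses this to analyze the hierarchical SVD, and \citet{barthel25} applies it to tree tensor network states. Bounds of the same shape appear in \citet{ddv00}, \citet{vc06} and \citet{oseledets11}, and tensor trains are linked to WFA by \citet{lpr20}. The orthogonal splitting in \eqref{eq:key} is the same device, and we claim no novelty for it. Those bounds concern a tensor of fixed order, with a separate SVD at each cut. Our observation is that the device applies to SVA truncation in the norm $\normd{\cdot}$. There one projection acts at every position of every string, and the losses add up to the tail of a single Hankel spectrum.

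Over a one-letter alphabet, an SVA is a balanced realization of a discrete-time linear system \citep{moore81,antoulas05}, and the matrix $\mQ$ in Proposition~\ref{prop:exists} is the usual balancing transformation. Summing an energy identity such as \eqref{eq:energy} is the storage function method of \citet{willems72}, and the Gramian equations underlie the stability analysis of truncated systems by \citet{ps82}. The $\mathcal{H}_2$ error of balanced truncation is commonly studied through trace formulas, much as in the original proof of Theorem~\ref{thm:main}; see \citet{antoulas05} and, for recent variants, \citet{pk19} and \citet{redmann26}.

\section{Conclusion and Future Work}\label{sec:conclusion}

The truncation bound for singular value automata follows from two equations that are immediate from the definition, together with Pythagoras' theorem and a telescoping sum.

The bound does not compare $\hat{f}$ with the best $\ltwo$ approximation having $\hat{n}$ states, and it would be useful to know whether Theorem~\ref{thm:exact} helps with such a comparison. One may also ask how far the proof extends to tree automata, since the tensor estimates that it resembles already hold on trees.

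\end{document}
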